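# Transitional Monte Carlo Dynamics at the Critical Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transitional Monte Carlo is the random walk in energy induced by single-spin-flip dynamics. For the Ising model, its large-size limit has been held to be an Ornstein–Uhlenbeck process in every dimension $d$. We prove, for all dimensions and temperatures, that its relaxation times are asymptotically those of a diffusion in the exact finite-size free energy. We then control this free energy at the critical point for $d\ge4$. For $d=4$ the relaxation time is at most a power of $\ln L$. For $d\ge5$ it is of the order of the specific heat, and the subsequential scaling limits obey

$$\frac{\partial P}{\partial t'}=\frac{\partial}{\partial x}\Bigl(\frac{\partial P}{\partial x}+U'(x)P\Bigr).$$

The potential $U$ is quadratic at temperatures above the critical window and is never quadratic inside it. The Ornstein–Uhlenbeck equation is therefore false at the critical point for $d\ge5$, where it strictly underestimates the relaxation time.

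## I. RANDOM WALK IN ENERGY

A Monte Carlo dynamics of spins induces a Markov process on the energies if, between two flips, everything but the energy is forgotten. We study this process for the Ising model $H=-\sum_{\langle i,j\rangle}\sigma_i\sigma_j$ at inverse temperature $\beta$, on a torus of even side $L$ with $N=L^d$ sites. A flip of spin $i$ changes the energy by $\Delta_i$ and occurs at the Glauber rate $w_i=1/(1+e^{\beta\Delta_i})$. The transitional, or transition matrix, dynamics [1,2] is

$$\frac{dP(E,t)}{dt}=\sum_{E'}T(E,E')P(E',t),\qquad T(E,E')=\sum_i\bigl\langle w_i\,1[\Delta_i=E-E']\bigr\rangle_{H=E'}\quad(E\ne E'),\tag{1}$$

where the columns of $T$ sum to zero.

The process is reversible for the canonical distribution $P_{eq}(E)$. The eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ of $-T$ are the min–max values of the form

$$\mathcal E(f)=\tfrac12\sum_i\bigl\langle w_i\,[f(H+\Delta_i)-f(H)]^2\bigr\rangle\tag{2}$$

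relative to $\|f\|^2=\langle f(H)^2\rangle$. The relaxation times are $\tau_n=1/\lambda_n$. Put $\bar E=\langle H\rangle$ and

$$c'=\frac{\operatorname{Var}H}{N},\qquad D=\tfrac12\langle w_0\Delta_0^2\rangle,\qquad b=\frac D{c'},\qquad x=\frac{E-\bar E}{\sqrt{Nc'}},\qquad t'=bt.\tag{3}$$

Here $c'$ is the reduced specific heat. The trial function $f(E)=E$ gives a bound of Li–Sokal type [4],

$$b\tau_1\ge1.\tag{4}$$

Wang [1] and Wang, Tay and Swendsen [2] applied the $\Omega$ expansion to Eq. (1). They obtained, for every dimension,

$$\frac{\partial P}{\partial t'}=\frac{\partial}{\partial x}\Bigl(\frac{\partial P}{\partial x}+xP\Bigr),\qquad \tau_n=\frac1{nb},\tag{5}$$

and concluded that $\tau_1\propto c'$, including at the critical point $\beta_c$. See also the review [3]. Their $b$ is computed from the rates at $\bar E$, and is asymptotic to ours by Eq. (25) below. Numerical checks were made at $\beta_c$ in two dimensions and at a high temperature in three [2].

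The expansion assumes that $T$ varies smoothly on the energy scale $N$. It also says nothing about possible slow modes in the tails of $P_{eq}$. Both points need attention at $\beta_c$. Indeed, zero-mode theory [5] and simulations [6] suggest non-Gaussian fluctuations there for $d\ge5$. We know of no earlier rigorous treatment of Eq. (1) at $\beta_c$ for $d\ge3$.

Section II contains the equilibrium estimates, and Sec. III states and proves the results on the dynamics. The critical results are uniform in the range

$$\beta_0\le\beta\le\beta_c+KN^{-1/2},\tag{6}$$

where $\beta_0\in(0,\beta_c)$ and $K\ge0$ are fixed. Throughout, $L$ is large. The letters $C$ and $\kappa$ denote positive constants that depend only on $d$ and the range of $\beta$, and may change from line to line. We set $\ell=\ln L$ for $d=4$ and $\ell=1$ for $d\ge5$.

## II. SOME EQUILIBRIUM ESTIMATES

### A. Known results

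On the torus write $G_{ij}=\langle\sigma_i\sigma_j\rangle$, $\chi=\sum_jG_{0j}$ and $B=\sum_jG_{0j}^2$. Note that $1\le B\le N$. We use the Griffiths, Ginibre, GHS and FKG inequalities [7], together with the following results.

(a) The Lebowitz inequality bounds a four-spin correlation by the sum of its three pairings [8]. With the Griffiths inequality it gives

$$0\le\operatorname{Cov}(\sigma_i\sigma_j,\sigma_{i'}\sigma_{j'})\le G_{ii'}G_{jj'}+G_{ij'}G_{ji'},\qquad c'\le2d^2B.\tag{7}$$

(b) The torus measure is reflection positive and satisfies Gaussian domination [9]. If $\sum_ia_i=0$, then

$$\bigl\langle e^{\sum_ia_i\sigma_i}\bigr\rangle\le\exp\bigl[(a,(-\nabla^2)^{-1}a)/2\beta\bigr].\tag{8}$$

By Parseval's identity, $B\le\chi^2/N+C\ell$ for $d\ge4$.

(c) At every $\beta$, each translation-invariant Gibbs state on $\mathbb Z^d$ is a mixture of the plus and minus states [10]. These two states are ergodic and agree on even observables. In a field $h>0$ the Gibbs state is unique [7].

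(d) The infinite-volume magnetization satisfies, for small $h>0$ [11],

$$m(\beta_c,h)\le Ch^{1/3}\quad(d\ge5),\qquad m(\beta_c,h)\le Ch^{1/3}|\ln h|\quad(d=4).\tag{9}$$

(e) For $d\ge5$, Theorem 1.1 and Corollary 1.3 of Liu, Panis and Slade [12], with the infinite-volume bounds quoted there, give

$$G_{0j}\le\frac C{(1+|j|)^{d-2}}+\frac C{N(\beta_c-\beta)}\quad(\beta<\beta_c),\qquad\chi(\beta_c)\ge\kappa\sqrt N.\tag{10}$$

### B. Susceptibility of the torus

We need an upper bound that continues past $\beta_c$, and we include a proof of this auxiliary estimate. Related comparisons of a graph with its covers appear in [12,13]. The second step is the extrapolation argument of [11], and a version of the last step appears in [14].

**Lemma 1.** *Let $d\ge4$, $\beta_0/2\le\beta\le\beta_c+1$ and $s=\sqrt N\max(\beta-\beta_c,0)$. Then*

$$\chi\le C\ell^3(1+s)\sqrt N,\qquad B\le C\ell^6(1+s)^2.\tag{11}$$

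*Proof.* Let $M=\sum_i\sigma_i$, and let $m_L(\beta,h)$ be the torus magnetization for the weight $e^{-\beta H+hM}$, with $h>0$. We first show that $m_L\le m$.

To double one side of a rectangular torus, take two copies $\sigma,\sigma'$ and cross their bonds along a seam. Put $\xi=(\sigma+\sigma')/2$, $\zeta=(\sigma-\sigma')/2$ and $S=\{i:\zeta_i\ne0\}$. A pair of bonds contributes $2\beta(\xi_i\xi_j\pm\zeta_i\zeta_j)$ to the exponent, with the minus sign if the pair is crossed.

For two independent copies, $S$ has weight $W(S)=Z_S(2\beta,0)\,Z_{S^c}(2\beta,2h)$, where $Z_S$ is the partition function of the subgraph induced by $S$. For the doubled torus the weight is $W(S)\Theta(S)$, where $\Theta(S)$ is the factor by which $Z_S(2\beta,0)$ changes when the seam couplings are reversed. We note three facts.

1. $W$ satisfies the FKG lattice condition. Indeed, for $i\notin S$ and $h\ge0$, the ratio $Z_{S\cup\{i\}}/Z_S=\langle2\cosh(2h+2\beta\sum_{j\in S,\,j\sim i}\sigma_j)\rangle_S$ increases with $S$ by the Griffiths inequalities.
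2. $\Theta$ decreases with $S$. The derivative of $\ln\Theta$ in the strength of a bond $ij$ is $\pm\langle\sigma_i\sigma_j\rangle_{\rm reversed}-\langle\sigma_i\sigma_j\rangle$, which is at most zero by Ginibre's inequality.
3. The conditional mean of $\xi_i$ given $S$ is the same in both systems. It decreases with $S$ by the Griffiths inequalities.

By FKG, doubling does not lower the magnetization $\langle\xi_i\rangle$. Repeated doubling in all directions gives $m_L\le m$.

By monotonicity of $\chi$ in $\beta$, we may now take $\beta=\beta_c+\varepsilon$ with $\varepsilon\ge0$. Let $h=N^{-3/4}$ and $m_*=m_L(\beta,h)$. GHS gives $\partial_\beta m_L\le2d\,m_L\partial_hm_L$. Hence $g(v)=m_L(\beta-v,h+2dm_*v)$ obeys $g'\ge2d(m_*-g)\partial_hm_L$. Since $g(0)=m_*$, it follows that $g\ge m_*$. At $v=\varepsilon$, Eq. (9) yields

$$m_*\le C\ell\,(h+2d\varepsilon m_*)^{1/3},\qquad\text{so that}\qquad m_*\le C\ell^{3/2}(1+s)^{1/2}N^{-1/4}.$$

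Finally, $\cosh\sqrt y$ is convex in $y$, and $m_L$ increases with $h$. In zero field, therefore,

$$\cosh\bigl(h\sqrt{N\chi}\bigr)\le\langle e^{hM}\rangle\le e^{hNm_*}.$$

Thus $\sqrt{N\chi}\le Nm_*+N^{3/4}$, which bounds $\chi$. The bound on $B$ follows from (b). ∎

### C. Cluster variables — a variance inequality

Let $\omega$ be the Swendsen–Wang bond configuration, in which each satisfied bond is occupied with probability $p_b=1-e^{-2\beta}$. Denote its law by $\phi$. Given $\omega$, the clusters carry independent uniform signs [15]. For a function $f$ on the integers, put $|\nabla f|(n)=\max_\pm|f(n\pm1)-f(n)|$.

**Lemma 2.** *For every $d$ and $\beta>0$, with $f$ evaluated at the number of occupied bonds $|\omega|$,*

$$\operatorname{Var}_\phi f\le3dNB\;\phi\bigl(|\nabla f|^4\bigr)^{1/2}.\tag{12}$$

The proof unwinds cycles as Jerrum and Sinclair did [16], and lifts the result to clusters as Guo and Jerrum did [17]. The closest result is the edge-count inequality of Feng, Guo and Zhang [18], which uses the same two-replica decomposition. The hypercube step is also used in [19]. What matters here is the factor $B$ in place of a power of $N$.

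*Proof.* Let $z=\tanh\beta$. For a set of bonds $A$, let $\partial A$ be its set of sites of odd degree, and put $Z=\sum_{\partial A=\emptyset}z^{|A|}$. Let $\eta$ be independent bond percolation of density $z$. For any function $F$,

$$Z^{-1}\sum_{\partial A=\{i\}\triangle\{j\}}z^{|A|}\,\mathbb E F(A\cup\eta)=\phi\bigl(F\,1[i\leftrightarrow j]\bigr).\tag{13}$$

This is the Grimmett–Janson coupling [20]. It holds because each $A\subset\omega$ contributes $z^{|\omega|}(1-z)^{dN-|\omega|}$, and the number of such $A$ is $2^{|\omega|-N+\#\text{clusters}}\,1[i\leftrightarrow j]$. For $F=1$ both sides equal $G_{ij}$.

Let $A,A'$ be independent even subgraphs with law $z^{|A|}/Z$, and put $g(A)=\mathbb Ef(|A\cup\eta|)$. Conditioning on $A$ and applying the Efron–Stein inequality to $\eta$ gives

$$\operatorname{Var}_\phi f\le\operatorname{Var}g+\tfrac14dN\,\phi\bigl(|\nabla f|^2\bigr).$$

Fix a decomposition of every even subgraph into bond-disjoint oriented simple cycles. For a cycle $\gamma$ of $A\triangle A'$, the move $(A,A')\mapsto(A\triangle\gamma,A'\triangle\gamma)$ preserves both the weight and $A\triangle A'$. The orbits of these moves are hypercubes with uniform measure, and the antipode of $(A,A')$ is $(A',A)$. On each orbit, the mean of $[g(A)-g(A')]^2$ is at most four times the variance of $g(A)$. The Poincaré inequality on the hypercube then gives

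$$2\operatorname{Var}g\le\mathbb E\sum_\gamma[g(A)-g(A\triangle\gamma)]^2.\tag{14}$$

Flip the bonds of $\gamma$ one at a time, starting from a site $i$. Cauchy–Schwarz costs a factor $|\gamma|$, which cancels when we average over the $|\gamma|$ choices of $i$. Writing $\gamma_{ij}$ for the arc from $i$ to $j$, we get

$$[g(A)-g(A\triangle\gamma)]^2\le\sum_{i\in\gamma}\ \sum_{(j,j')\in\gamma}\bigl[g(A\triangle\gamma_{ij}\triangle\{jj'\})-g(A\triangle\gamma_{ij})\bigr]^2.$$

For fixed $i$ and $(j,j')$, the map $(A,A')\mapsto(A\triangle\gamma_{ij},A'\triangle\gamma_{ij})$ preserves weight. It is injective, because the symmetric difference and the bond $jj'$ determine $\gamma$. Both images have boundary $\{i\}\triangle\{j\}$, so the sum over the second image gives at most $G_{ij}$.

For the first image we use $[g(A\triangle\{jj'\})-g(A)]^2\le\mathbb E|\nabla f|^2(|A\cup\eta|)$ and Eq. (13). Since $j'$ has $2d$ possible values,

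$$\operatorname{Var}g\le d\,\phi\bigl(V|\nabla f|^2\bigr),\qquad V=\sum_{i,j}G_{ij}1[i\leftrightarrow j]\ge N.$$

Now $V$ is the conditional mean of $\sum_{i,j}G_{ij}\sigma_i\sigma_j$ given $\omega$. By the Jensen and Lebowitz inequalities,

$$\phi(V^2)\le(\operatorname{tr}G^2)^2+2\operatorname{tr}G^4\le3(NB)^2.$$

Cauchy–Schwarz gives Eq. (12). ∎

### D. Shape of the energy distribution

Write $E=-dN+4k$, where $k$ is an integer in $[0,dN/2]$, and put $p(k)=P_{eq}(E)$. The tilted law $p_\theta(k)=p(k)e^{\theta k}/Z_\theta$ is the distribution at inverse temperature $\beta-\theta/4$. Let $B_\theta$ and $\bar k_\theta$ be the corresponding values of $B$ and $\langle k\rangle$. Lemmas 3 and 4 hold in every dimension, for $\beta$ in a compact subset of $(0,\infty)$.

**Lemma 3.** *There are a constant $\theta_0>0$ and a positive sequence $\tilde p=e^\psi$ on $\mathbb Z$ such that, for $|\theta|\le\theta_0$ and $\tilde p_\theta(k)=\tilde p(k)e^{\theta k}/Z_\theta$,*

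$$\psi(k+1)-2\psi(k)+\psi(k-1)\ge-C/N,\tag{15}$$

$$\sum_k|p_\theta(k)-\tilde p_\theta(k)|\le e^{-\kappa N}.\tag{16}$$

*The function $u_\theta=\ln(\max\tilde p_\theta/\tilde p_\theta)$ satisfies*

$$|u_\theta(k\pm1)-u_\theta(k)|\le C\sqrt{(1+u_\theta(k))/N}.\tag{17}$$

*In particular, $\sqrt{1+u_\theta}$ is Lipschitz with constant $C/\sqrt N$.*

*Proof.* Call a site of the even sublattice active if its neighbors sum to $\pm2$. Choose $\kappa N$ even sites with disjoint sets of neighbors. Each is active with probability at least $\kappa$, whatever the spins outside its set of neighbors. Hence there is an integer $n_0$ of order $N$ such that at least $n_0$ sites are active, except with probability $e^{-\kappa N}$.

On this event, condition on the odd sublattice and on all even spins except the first $n_0$ active ones. Then $k$ is a constant plus a binomial variable with parameters $n_0$ and $\vartheta=1/(1+e^{4\beta})$. If $Q$ denotes this binomial law, we have

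$$p=q*Q+(\text{a remainder of mass at most }e^{-\kappa N}),\qquad q\ge0.\tag{18}$$

The same conditioning shows that $c'\ge\kappa$.

On the interval $[\vartheta n_0/2,(1+\vartheta)n_0/2]$, the second differences of $\ln Q$ are at least $-C/N$. Define $\tilde Q$ by continuing $\ln Q$ linearly outside this interval. The end values of $Q$ are exponentially small, and the continuation decays at a rate bounded away from zero. So $\sum_l|Q(l)-\tilde Q(l)|e^{\theta_0|l|}\le e^{-\kappa N}$ for small $\theta_0$.

Put $\tilde p=q*\tilde Q$. Each term $q(l)\tilde Q(k-l)e^{Ck^2/2N}$ is log-convex in $k$, and sums of log-convex sequences are log-convex. This proves Eq. (15). Tilting $q$ and the remainder, and dividing by $Z_\theta$, costs at most a factor $e^{d\theta_0N}$. So Eq. (16) holds after reducing $\theta_0$.

Finally, $u=u_\theta$ is nonnegative and has second differences at most $C/N$. For every integer $n\ge1$,

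$$0\le u(k\pm n)\le u(k)+n[u(k\pm1)-u(k)]+Cn^2/N.$$

The choice $n=\lceil\sqrt{N(1+u(k))}\,\rceil$ bounds both increments from below as required. Their sum is at most $C/N$, which bounds them from above. ∎

Fix a maximizer $k_0$ of $\tilde p$. Lemma 3 gives $\tilde p(k_0)\ge\kappa/N$ and $u_0(k)\le C[1+(k-k_0)^2/N]$. Uniformly on any window $|k-k_0|=o(N)$, it follows that

$$p(k)\ge e^{-o(N)},\qquad p(k)/\tilde p(k)\to1,\qquad p(k+1)/p(k)\to1.\tag{19}$$

The next lemma says that the entropy cannot dip far below its concave hull. Let $k_\theta^-$ and $k_\theta^+$ be the smallest and largest maximizers of $\tilde p_\theta$.

**Lemma 4.** *If $|\theta|\le\theta_0$ and $k_\theta^-\le k\le k_\theta^+$, then*

$$|k-\bar k_\theta|\le CB_\theta\sqrt N,\qquad u_\theta(k)\le C\ln(2B_\theta).\tag{20}$$

*Proof.* By Eq. (7), the variance of $p_\theta$ is at most $CNB_\theta$. Chebyshev's inequality and Eq. (16) give $\max\tilde p_\theta\ge\kappa(NB_\theta)^{-1/2}$.

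Within distance $\sqrt N$ of a maximizer we have $u_\theta\le C$. Hence $\max\tilde p_\theta\le C/\sqrt N$, and each such neighborhood has $p_\theta$-probability at least $\kappa B_\theta^{-1/2}$. A second use of Chebyshev's inequality gives the first bound for $k_\theta^\pm$, and hence for $k$.

For the second bound we may assume that $u=u_\theta(k)$ exceeds a large constant. By the Lipschitz property, $u_\theta\ge u/2$ on the interval $J$ of radius $R=\kappa\sqrt{uN}$ about $k$. Thus

$$p_\theta(J)\le Ce^{-u/4}+e^{-\kappa N},$$

and the neighborhoods of $k_\theta^-$ and $k_\theta^+$ lie on opposite sides of $J$.

Now work at inverse temperature $\beta-\theta/4$. Given spins with energy index $k'$, the number $|\omega|$ is binomial with mean $p_b(dN-2k')$. By Hoeffding's inequality it lies within $p_bR$ of this mean, except with probability $2e^{-\kappa u}$. For $k'\notin J$, the mean is at distance at least $2p_bR$ from $n_*=p_b(dN-2k)$.

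Let $f$ rise linearly from 0 to 1 on $[n_*-\sqrt N,n_*+\sqrt N]$ and be constant on either side. Since $u$ is large, $p_bR>\sqrt N+1$. So each of the events $f=0$ and $f=1$ has probability at least $\kappa B_\theta^{-1/2}$. Moreover, $|\nabla f|\le N^{-1/2}$, and $|\nabla f|$ vanishes except with probability $Ce^{-\kappa u}+e^{-\kappa N}$. Lemma 2 gives

$$\kappa/B_\theta\le CB_\theta\bigl(e^{-\kappa u}+e^{-\kappa N}\bigr)^{1/2}.$$

The term $e^{-\kappa N}$ is negligible because $B_\theta\le N$. The second bound follows. ∎

**Lemma 5.** *Let $d\ge4$ and let $\beta$ be in the range (6). There is a constant $\epsilon>0$ such that, for $k_0\le k\le k_0+\epsilon N$ and $y=(k-k_0)/\sqrt N$,*

$$\sum_{k\le k'\le k_0+\epsilon N}\tilde p(k')\le\Lambda(y)\sqrt N\,\tilde p(k),\qquad\Lambda(y)=C\ell^C(1+|y|)^{-1/3}.\tag{21}$$

*The mirror inequality holds to the left of $k_0$.*

*Proof.* The intervals $[k_\theta^-,k_\theta^+]$ are the faces of the concave hull of $\psi$. As $\theta$ runs over $[0,\theta_0]$, they cover $[k_0,k_{\theta_0}^+]$.

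For $\theta>0$, the increment of $\psi$ is nonnegative just before $k_0$ and at most $-\theta$ just after $k_\theta^-$. So Eq. (15) gives $\theta\le C(k_\theta^--k_0+1)/N$. In particular, the faces cover $[k_0,k_0+\epsilon N]$ for small $\epsilon$.

Given $k$, choose a face containing it and put $s=\theta\sqrt N$. Lemma 1 gives $B_{\theta'}\le C\ell^6(1+s)^2$ for all $|\theta'|\le\theta$. Also, $d\bar k_\theta/d\theta$ is the variance of $p_\theta$. Combining these facts with the first bound of Lemma 4, used at $0$ and at $\theta$, we obtain

$$s\le C(1+y),\qquad y\le C\ell^6(1+s)^3.\tag{22}$$

The second bound of Lemma 4 and Eq. (17) give

$$\sqrt N\,[\psi(k+1)-\psi(k)]\le-s+C\sqrt{\ln[2\ell(1+s)]}.$$

Suppose that $y\ge y_0=C_1\ell^9$, with $C_1$ large. By Eq. (22), $1+s$ is then at least a large multiple of $\ell$. The right side is therefore at most $-(1+s)/2\le-\kappa(y/\ell^6)^{1/3}$. Summing a geometric series gives Eq. (21).

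Suppose instead that $y<y_0$. Then $u_\theta(k)\le C\ln(2\ell)$, by Eqs. (20) and (22). Since $\theta\ge0$, every $k'\ge k$ satisfies

$$\tilde p(k')\le e^{u_\theta(k)}\tilde p(k)\le C\ell^C\tilde p(k).$$

We use this bound up to $y_0$ and the geometric series beyond it. The left side is treated in the same way, with $\theta\le0$. ∎

## III. TRANSITIONAL MONTE CARLO DYNAMICS AT CRITICALITY

The dynamics turns out to have three features. (1) It is always a diffusion in energy with a constant diffusion coefficient. (2) Its dynamical critical exponent is zero for $d\ge4$. (3) For $d\ge5$, its restoring force becomes nonlinear on entering the critical window.

### A. Exact results

The first theorem is the form of Eq. (5) that holds in general. It covers the critical point in three dimensions.

**Theorem 1.** *Let $d\ge1$ and $\beta=\beta_L\to\beta_*\in(0,\infty)$. Let $e^{-F_L(E)}$ be the linear interpolation of $P_{eq}$. Let $\tau_n^0$ be the relaxation times of*

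$$\frac{\partial P}{\partial t}=ND\,\frac{\partial}{\partial E}\Bigl(\frac{\partial P}{\partial E}+F_L'(E)P\Bigr),\tag{23}$$

*with reflecting ends at the energies nearest to $\bar E\pm\epsilon_LN$. If $\epsilon_L\to0$ slowly enough, then $\tau_n/\tau_n^0\to1$ for every $n\ge1$.*

**Theorem 2.** *Uniformly in the range (6),*

$$c'/D\le\tau_1\le C(\ln L)^C\quad(d=4),\qquad c'/D\le\tau_1\le Cc'\quad(d\ge5).$$

*For $d\ge5$, both $c'$ and $\tau_1$ are bounded away from zero and infinity.*

**Theorem 3.** *Let $d\ge5$. Every sequence $(L,\beta_L)$ in the range (6), with $L\to\infty$, has a subsequence along which the equilibrium law of $x$ converges to a smooth density $e^{-U}$ of mean 0 and variance 1. The equation*

$$\frac{\partial P}{\partial t'}=\frac{\partial}{\partial x}\Bigl(\frac{\partial P}{\partial x}+U'(x)P\Bigr)\tag{24}$$

*has discrete decay rates $0=\mu_0<\mu_1\le\cdots$, and $b\tau_n\to1/\mu_n$ for every $n\ge1$. If $P(E,0)=\varphi(x)P_{eq}(E)$ with $\varphi$ bounded and continuous, the solution of Eq. (1) converges weakly to the solution of Eq. (24) started from $\varphi e^{-U}$.*

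**Theorem 4.** *In the setting of Theorem 3, the following hold.*

*(a) If $\sqrt N(\beta_c-\beta_L)\to\infty$, then $U=x^2/2+{\rm const}$, and Eq. (5) holds in the limit along the whole sequence.*

*(b) If $\sqrt N|\beta_L-\beta_c|$ is bounded, then no limit $U$ is quadratic. Moreover, there is $\delta=\delta(d,K)>0$ such that*

$$b\tau_1\ge1+\delta$$

*for all large $L$ and all $|\beta-\beta_c|\le KN^{-1/2}$. In particular, Eq. (5) is false at $\beta_c$.*

### B. Reduction to a diffusion

We prove Theorem 1. Let $\langle\cdot\rangle_*$ denote the plus state at $\beta_*$. The following lemma combines Holley's argument [21] with the usual equivalence of ensembles.

**Lemma 6.** *Let $f_L$ be functions of the energy with $\|f_L\|=1$, and let $\nu_L$ be the Gibbs measure multiplied by $f_L^2$. Suppose that $\mathcal E(f_L)=o(N)$ or that $\max f_L^2\le e^{o(N)}$. Then the spatial average of any even local observable $O$ tends to $\langle O\rangle_*$ in $\nu_L$-probability.*

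*Proof.* Each $\nu_L$ is translation invariant. Let $\sigma^0$ be $\sigma$ with spin 0 flipped. Detailed balance gives

$$\frac N2\sum_\sigma\Bigl(\sqrt{\nu_L(\sigma)w_0(\sigma)}-\sqrt{\nu_L(\sigma^0)w_0(\sigma^0)}\Bigr)^2=\mathcal E(|f_L|)\le\mathcal E(f_L).$$

In the first case, Cauchy–Schwarz shows that $\sum_\sigma|\nu_L(\sigma)w_0(\sigma)-\nu_L(\sigma^0)w_0(\sigma^0)|\to0$. Every local limit of $\nu_L$ then satisfies single-site detailed balance, and so is a Gibbs state.

In the second case, $\nu_L$ has relative entropy $o(N)$ with respect to the Gibbs measure. Every local limit is then a Gibbs state by the variational principle [7].

By (c), in any such limit the average of $O$ over a large block is close to $\langle O\rangle_*$ in $L^1$. The torus average is an average of translated block averages, so the claim follows. ∎

Apply the lemma to $f=1$ and to the normalized indicator of $k_0$, with $O$ the energy of a bond. This gives $k_0-\bar k_0=o(N)$. By Eq. (19), the lemma also applies to the normalized indicator of any $k=k_0+o(N)$. Uniformly on such windows, for $r=1,\dots,d$,

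$$\frac{T(k+r,k)}N\to\alpha_r=\langle w_01[\Delta_0=4r]\rangle_*>0,\qquad D\to16\sum_rr^2\alpha_r.\tag{25}$$

The reverse rates have the same limits, by detailed balance and Eq. (19).

Let $I$ be the interval of Theorem 1 in the variable $k$, and let $\rho_L$ be the linear interpolation of $p$. We must compare the forms

$$\mathcal E(f)=\sum_{r=1}^d\sum_kp(k)T(k+r,k)[f(k+r)-f(k)]^2,\qquad\mathcal E_0(g)=\frac{ND}{16}\int_Ig'^2\rho_L,$$

where the second is taken relative to $\|g\|_0^2=\int_Ig^2\rho_L$.

By Lemma 6, if $\epsilon_L\to0$ slowly enough, then $\|f1_I\|\to1$ uniformly over all $f$ with $\|f\|=1$ and $\mathcal E(f)\le\sqrt N$. Also, each $\lambda_n$ stays bounded. To see this, take $n+1$ tent functions of width $\sqrt N$ with separated supports near $k_0$, where $p$ varies by a bounded factor.

Given $f$, let $R=d!$, and let $g$ be the linear interpolation of $R^{-1}\sum_{l=0}^{R-1}f(k+l)$. On $(k,k+1)$ we have $g'=[f(k+R)-f(k)]/R$. Split this difference into $R/r$ steps of length $r$. Cauchy–Schwarz and Eq. (19) give

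$$r^2\int_Ig'^2\rho_L\le(1+o(1))\sum_kp(k)[f(k+r)-f(k)]^2,$$

where $k$ runs over points within distance $R$ of $I$. Multiplying by $N\alpha_r$ and summing over $r$ gives $\mathcal E_0(g)\le(1+o(1))\mathcal E(f)$.

Conversely, given $g$ on $I$, extend it by constants and let $f$ be its restriction to the integers. Then $[f(k+r)-f(k)]^2\le r\int_k^{k+r}g'^2$, which gives $\mathcal E(f)\le(1+o(1))\mathcal E_0(g)$.

In both constructions, $g-f(k)$ on $[k,k+1]$ is controlled by the increments within a bounded distance of $k$. So the squared $\|\cdot\|_0$-distance between $g$ and the step function $f(\lfloor\cdot\rfloor)$ is at most $C/N$ times the form of the starting function.

On the span of the first $n+1$ eigenvectors of $\mathcal E$, the first map therefore preserves norms up to a factor $1+o(1)$. Min–max gives $1/\tau_n^0\le(1+o(1))\lambda_n$. In particular, $1/\tau_n^0$ is bounded. On the span of the first $n+1$ eigenfunctions of $\mathcal E_0$, the second map then loses at most a factor $1-o(1)$ in norm. Min–max gives the opposite inequality. ∎

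### C. Relaxation time and continuum limit

*Proof of Theorem 2.* The lower bounds are Eq. (4). For the upper bounds it suffices to consider sequences along which $\beta_L$ converges, so that Theorem 1 applies.

Regard $\rho_L$ as a density in $y=(k-k_0)/\sqrt N$ on the rescaled interval $I$. Let $\Phi(y)$ be its mass to the right of $y$. By Eqs. (19) and (21), $\Phi(y)\le\Lambda(y)\rho_L(y)$ for $y\ge0$, after enlarging $C$. For $a\ge0$, integration by parts gives

$$\int_{y\ge a}g^2\rho_L=g(a)^2\Phi(a)+2\int_{y\ge a}gg'\Phi.$$

Cauchy–Schwarz then yields the Hardy inequality

$$\int_{y\ge a}g^2\rho_L\le2\Lambda(a)g(a)^2\rho_L(a)+4\Lambda(a)^2\int_{y\ge a}g'^2\rho_L.\tag{26}$$

Apply this inequality and its mirror image to $g-g(0)$, with $a=0$. The result is $\tau_1^0\le64\Lambda(0)^2/D\le C\ell^C$. For $d\ge5$ we also have $\kappa\le c'\le C$, by Eqs. (18), (7) and (11). ∎

*Proof of Theorem 3.* Now $B\le C$. Lemma 4 and its proof give $k_0-\bar k_0=O(\sqrt N)$ and $\kappa\le\sqrt N\,\tilde p(k_0)\le C$. Thus $x$ and $y$ are related by an affine map whose coefficients, and those of its inverse, are bounded.

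By Eq. (17), the logarithm of $\sqrt N\tilde p$ is bounded and Lipschitz on compact sets of $x$, uniformly in $L$. Along a subsequence, therefore, $\beta_L$ and $c'$ converge, and the density of $x$ converges locally uniformly to a positive function $\rho=e^{-U}$.

For $X=(H-\bar E)/\sqrt N$ and fixed real $a$, Eqs. (7) and (11) give

$$\frac{d^2}{da^2}\ln\langle e^{-aX}\rangle=c'\bigl(\beta+aN^{-1/2}\bigr)\le C(1+|a|)^2.\tag{27}$$

All exponential moments of $X$ are thus bounded, so $\rho$ has mass 1, mean 0 and variance 1. By Eq. (18), $\rho$ is the convolution of a probability measure with a nondegenerate Gaussian. Hence $U$ is smooth.

In the variable $x$, the form $\mathcal E_0/b$ is $\int g'^2\rho_L$. Consider a sequence $g_L$ with bounded norm and bounded form. It has a subsequence that converges locally uniformly, with derivatives converging weakly on compact sets. The form is lower semicontinuous along this subsequence.

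No norm escapes to infinity. Indeed, for any $R$ we can choose $a\in[R,R+1]$ with $g_L(a)^2\rho_L(a)\le C$. Equation (26) then bounds the contribution of $y\ge R+1$ to $\|g_L\|_0^2$ by $CR^{-1/3}$, and likewise on the left. So inner products converge. The density $\rho$ inherits the tail bound, and the same argument shows that the limiting form $\int g'^2\rho$ has compact resolvent.

Smooth compactly supported functions are dense in the domain of the limiting form. Using them in the min–max principle gives $\limsup\lambda_n/b\le\mu_n$.

For the converse, apply the first map of Sec. III B to orthonormal eigenvectors $f_0,\dots,f_n$ of $\mathcal E$. By the compactness just proved, the images have orthonormal limits. Min–max and lower semicontinuity give $\mu_n\le\liminf\lambda_n/b$. By induction on $n$, the limits are eigenfunctions with eigenvalues $\mu_0,\dots,\mu_n$.

Finally, for bounded continuous $\tilde\varphi$,

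$$\sum_E\tilde\varphi(x)P(E,t'/b)=\sum_ne^{-\lambda_nt'/b}\langle\varphi f_n\rangle\langle\tilde\varphi f_n\rangle.$$

The terms from index $n$ onward total at most $e^{-\lambda_nt'/b}\|\varphi\|\,\|\tilde\varphi\|$. The earlier terms converge along further subsequences. Since $\mu_n\to\infty$, for $t'>0$ every limit point is the eigenfunction expansion of the solution of Eq. (24). ∎

### D. When the Gaussian equation fails

We prove Theorem 4. We may assume that $\beta_L\to\beta_*$.

The quantity $Nc'$ is a sum of nonnegative covariances over pairs of bonds. Split it as $c'=c'_{\le R}+c'_{>R}$, according to the distance between the two bonds. By (c), $c'_{\le R}$ has the same limit $v_R$ along every sequence of inverse temperatures tending to $\beta_*$. As $R\to\infty$, $v_R$ increases to a finite limit $v$. At $\beta=\beta_c-sN^{-1/2}$ with $s>0$, Eqs. (7) and (10) give

$$c'_{>R}\le C\bigl(R^{4-d}+s^{-2}\bigr).\tag{28}$$

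In case (a), it follows that $c'(\beta_L+aN^{-1/2})\to v$ for every fixed $a$. By Eq. (27), $\ln\langle e^{-aX}\rangle\to va^2/2$. Every limit is therefore Gaussian, and Eq. (24) reduces to Eq. (5).

In case (b), suppose that some limit is Gaussian. Tilting a Gaussian does not change its variance, and all exponential moments are bounded. So along this subsequence, $c'(\beta_c+aN^{-1/2})$ has a limit that does not depend on $a$. Letting $R\to\infty$ and $s\to\infty$ in Eq. (28) shows that this limit is at most $v$. Hence, for every $a$,

$$\lim_{R\to\infty}\ \lim_{L\to\infty}c'_{>R}\bigl(\beta_c+aN^{-1/2}\bigr)=0.\tag{29}$$

We show that Eq. (29) prevents $\chi/\sqrt N$ from changing across the window.

Fix $a$ and work at $\beta_c+aN^{-1/2}$. Cut the torus into two mirror halves by planes that bisect bonds. Let $\sqrt N X_\pm$ be the energies of the bonds inside the two halves, and let $M_\pm$ be their total spins. Put

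$$Y_\pm=2M_\pm/N^{3/4},\qquad Y=M/N^{3/4}.$$

By Lemma 1 and the Lebowitz inequality, $Y$ and $Y_\pm$ have bounded fourth moments. Also $\operatorname{Var}X_+\le c'\le C$.

Pairs of nearby bonds in different halves lie close to the cuts. Therefore

$$0\le\operatorname{Cov}(X_+,X_-)\le c'_{>R}+CR^{d+1}/L,$$

and this covariance tends to zero by Eq. (29). The Cauchy–Schwarz inequality of reflection positivity, applied to the centered variables, gives

$$\operatorname{Cov}(X_+,Y_-^2)^2\le\operatorname{Cov}(X_+,X_-)\operatorname{Cov}(Y_+^2,Y_-^2)\to0.$$

Next, $Y-Y_-=(M_+-M_-)/N^{3/4}$ has coefficients that sum to zero. By Eq. (8), it is sub-Gaussian with variance parameter $CL^2/\sqrt N$, which tends to zero because $d\ge5$. So $Y^2-Y_-^2\to0$ in mean square, and $\operatorname{Cov}(X_+,Y^2)\to0$.

By the symmetries of the torus, every bond has the same covariance with $Y^2$. Each half contains at least a quarter of the bonds. Hence $\operatorname{Cov}(X,Y^2)\to0$.

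But $-\operatorname{Cov}(X,Y^2)$ is the derivative in $a$ of $\langle Y^2\rangle=\chi/\sqrt N$, and it is uniformly bounded on compact sets of $a$. By bounded convergence, for every $s>0$,

$$N^{-1/2}\bigl[\chi(\beta_c)-\chi(\beta_c-sN^{-1/2})\bigr]\to0.$$

By Eq. (10), the left side is at least $\kappa-C/s-o(1)$. This is a contradiction for large $s$, so no limit is Gaussian.

It remains to bound $b\tau_1$. The trial function $x$ gives $\mu_1\le1$. Equality would make $x$ an eigenfunction, which means that $U'(x)=x$. Thus $\mu_1<1$ for every limit in case (b).

If no uniform $\delta$ existed, Eq. (4) would give a sequence in the window with $b\tau_1\to1$. By Theorem 3, a subsequence would have $\mu_1=1$, which we have just excluded. ∎

### E. A simple picture of the dynamics

The following picture is heuristic and is not used in the proofs. For $d\ge5$, the short-wavelength modes give the energy a Gaussian fluctuation of order $\sqrt N$. The uniform mode adds a term proportional to $-M^2/N$. At a fixed temperature above the critical one, this term is of order one and can be ignored. In the critical window $M\sim N^{3/4}$, so it too is of order $\sqrt N$.

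The specific heat then changes by order one when $\beta$ changes by $N^{-1/2}$. The cubic term of the free energy, which the $\Omega$ expansion treats as a correction of order $N^{-1/2}$, is really of order one. The walk still diffuses at a constant rate, but in a skewed well. The energy is no longer the slowest mode, and the bound (4) becomes strict.

With the quartic law for $Y$ predicted in [5], this picture suggests that $e^{-U}$ is the standardized density of a Gaussian variable minus an independent multiple of $Y^2$. We have not proved this formula, and for that reason Theorem 3 is stated along subsequences. Nor have we determined the power of $\ln L$ in four dimensions. In three dimensions, Theorem 1 reduces the relation $\tau_1\propto c'$ at $\beta_c$ to a question about $P_{eq}$ alone, which we leave open.
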